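\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{void}[thm]{}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\fr}{fr}

\begin{document}

\title{O-minimal Structures beyond Generalised Quasianalytic Classes}
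\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that generalised quasianalytic classes do not account for all polynomially bounded o-minimal structures. More precisely, we construct a function of two variables, analytic outside the origin, which generates a polynomially bounded o-minimal structure with analytic cell decomposition and which is not definable from any such class, even one with weakly smooth germs. The construction rests on a compactness theorem: if a function on a cube is, for every $k$, the sum of an o-minimal function and a $\cC^k$ function, then it is the sum of an o-minimal function and an entire function. We also deduce that Tamm's Theorem can fail in a polynomially bounded structure with analytic cell decomposition, and that analytic cell decomposition does not pass to reducts.
\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification} 03C64, 32B20 (primary), 26E10, 32S45, 58A35 (secondary).

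\section{Introduction}

In its real multivariable form, the Newton-Puiseux Theorem describes the solutions of an analytic equation, piece by piece, by means of analytic functions, roots and quotients (see \cite{DD,DMM}). Servi \cite{Ser} extended this description to \emph{generalised quasianalytic classes}, whose germs are determined by asymptotic expansions with real exponents. Rolin and Servi \cite{RS} proved that such a class $\cA$, if it is stable under change of base point, generates a polynomially bounded o-minimal structure $\R_{\cA}$, which eliminates quantifiers once roots and quotients are added to the language.

\medskip

Here we ask whether this is the general picture: is every polynomially bounded o-minimal expansion of the real field a reduct of some $\R_{\cA}$? The examples in the literature point towards a positive answer.

\medskip

\noindent a) The structures generated by restricted analytic functions, by convergent generalised power series \cite{DS98}, by multisummable series \cite{DS00}, by quasianalytic Denjoy-Carleman classes \cite{RSW} and by non-resonant Dulac maps \cite{KRS} are all of this kind. Rolin, Servi and Speissegger observe in \cite[Introduction]{RSS} that the same is true of every known polynomially bounded example with smooth cell decomposition.

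\medskip

\noindent b) The structure of Le Gal and Rolin \cite{LGR} has no smooth cell decomposition, so it is not covered by \cite{RS}. However, Gu\'enet \cite{Gu} relaxed the condition on base points so as to admit \emph{weakly smooth} germs, and notes that the resulting framework covers all known polynomially bounded examples. From now on we use the term generalised quasianalytic class in this wider sense, which includes that of \cite{RS}.

\medskip

\noindent c) If $\R_{\cA}$ defines $\exp\restriction[0,1]$, then its expansion $\R_{\cA,\exp}$ by the full exponential is o-minimal \cite{DS00}. This enlarges further the supply of o-minimal structures which come from quasianalytic classes.

\medskip

We show that the answer is negative. Our statements use the following terminology.

\begin{defn}\label{def:intro}
Let $I=[-1,1]$. A function on $I^n$ is \emph{of class} $\cC^k$ if it extends to a $\cC^k$ function on $\R^n$. For $F:I^n\to\R$, we denote by $\R_F$ the expansion of the real field by $F$, and we call $F$ \emph{o-minimal} if $\R_F$ is.

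A property holds for \emph{almost every entire function} $g$ if it holds with probability one for
\[
g(z)=\sum_{\alpha\in\N^n}\xi_\alpha\frac{z^\alpha}{\alpha!},
\]
where the $\xi_\alpha$ are independent and uniformly distributed in $I$.
\end{defn}

\begin{mainthm}
There is a continuous function $F:I^2\to\R$, analytic outside the origin, with the following properties.
\begin{enumerate}
\item The structure $\R_F$ is o-minimal and polynomially bounded, has field of exponents $\Q$, and admits analytic cell decomposition.
\item For every generalised quasianalytic class $\cA$, the germ of $F$ at the origin is not definable in $\R_{\cA}$. If $\R_{\cA}$ defines $\exp\restriction[0,1]$, then it is not definable in $\R_{\cA,\exp}$ either.
\end{enumerate}
\end{mainthm}

In particular, $F$ has no Newton-Puiseux description over any of these classes. Its o-minimality comes instead from a general result in which quasianalyticity plays no role.

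\begin{thmA}
For a function $f:I^n\to\R$, the following are equivalent.
\begin{enumerate}
\item For every $k\in\N$, the function $f$ is the sum of an o-minimal function and a function of class $\cC^k$.
\item The function $f+g$ is o-minimal for some entire function $g$.
\item The function $f+g$ is o-minimal for almost every entire function $g$.
\end{enumerate}
\end{thmA}

Two o-minimal structures need not have a common o-minimal expansion \cite{RSW}, and no compatibility is required between the structures which occur in the first condition. Theorem A lets us superimpose infinitely many singularities, provided that their orders of differentiability tend to infinity. Adding $g$ leaves all these singularities in place.

\medskip

Tamm's Theorem \cite{Tamm} says that the set of points where a globally subanalytic function is analytic is again subanalytic, and is the set where the function is $\cC^k$, for some finite $k$. Van den Dries and Miller \cite{DMTamm} extended it to structures with real powers. It fails in the example of \cite{LGR}, but there even smooth cell decomposition fails. We show that analytic cell decomposition does not restore it.

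\begin{thmB}
\leavevmode
\begin{enumerate}
\item There is $F_1:I^2\to\R$ such that $\R_{F_1}$ is o-minimal, is polynomially bounded and has analytic cell decomposition, while the points near which $F_1$ is not analytic form an infinite countable set. The same set is the locus where $F_1$ is not $\cC^\infty$. For every $j\geq1$, there is a point near which $F_1$ is $\cC^j$ but not $\cC^{j+1}$.
\item There is $F_2:I^2\to\R$ such that $(\R_{F_2},\exp)$ is o-minimal and has analytic cell decomposition, while its reduct $\R_{F_2}$ does not have $\cC^\infty$ cell decomposition. In particular, piecewise analyticity of all definable functions of one variable does not imply $\cC^\infty$ cell decomposition.
\end{enumerate}
\end{thmB}

Let us outline the proofs. Monomialisation forces a linear estimate: if $\Phi(x,y)$ is definable from a generalised quasianalytic class, then the order of the pole of $\partial_y^l\Phi(x,0)$ at $x=0$ grows at most linearly with $l$. We write down a series of semialgebraic functions for which this order grows quadratically, and we make it o-minimal by adding an entire function.

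\medskip

The o-minimality of generic $\cC^\infty$ functions is due to Grigoriev \cite{Gr} and Le Gal \cite{LG}. From \cite{Gr} we borrow the idea of making divided differences transverse to Whitney stratifications, and from \cite{LGR} that of using singularities of increasing order. As usual, we conclude with a theorem of the complement in the style of Gabrielov \cite{Ga,BM}. The new point is that finitely many derivatives suffice for each formula, and that their number depends only on the number of variables. It depends neither on the underlying o-minimal structure nor on the definable sets which appear in the formula. This is what allows us to change the structure and the singular part of $f$ with $k$.

\medskip

We refer to \cite{DM96} for the basic facts on o-minimal structures. \emph{Definable} means definable with parameters, and \emph{$0$-definable} means definable without parameters. We write $\cl X$ for the closure of $X$ and $\fr X=\cl X\setminus X$ for its frontier.

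\section{Generalised quasianalytic classes}

We fix a generalised quasianalytic class $\cA$. The aim of this section is the following estimate.

\begin{prop}\label{prop:linear}
Let $\cR$ be $\R_{\cA}$ or, if $\R_{\cA}$ defines $\exp\restriction[0,1]$, possibly $\R_{\cA,\exp}$. Let $\Phi(x,y)$ be definable in $\cR$ and $\cC^\infty$ in a neighbourhood of $(0,\varepsilon)\times\{0\}$. Then there is $C>0$ with the following property. If $l\in\N$ and
\[
\partial_y^l\Phi(x,0)\sim c\,x^{-e}\quad\text{as }x\to0^+,
\]
for some $c\neq0$ and $e\in\Q$, then $e\leq C(l+1)$.
\end{prop}

\begin{void}\label{void:facts}
Let $\cA_d$ be the $\R$-algebra of germs at the origin of the functions of the class on $[0,\infty)^d$. Each germ has a representative which is definable in $\R_{\cA}$, continuous, and $\cC^1$ in the interior. A germ is \emph{normal} if it has the form $u^\beta U(u)$, with $U\in\cA_d$ and $U(0)\neq0$. We only use the facts listed below, which are proved in \cite{RS} and \cite[Sections 1 and 2]{Gu}.
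\begin{enumerate}
\item \emph{Units and derivatives.} A germ which does not vanish at $0$ is invertible in $\cA_d$. The algebra $\cA_d$ is closed under the operators $\partial_i=u_i\,\partial/\partial u_i$.
\item \emph{Expansions.} There is an injective morphism $\cT$ from $\cA_d$ to the generalised power series in $d$ variables. The support of such a series has finitely many minimal elements for the componentwise order, and each of its elements lies above one of them. The algebra $\cA_d$ is closed under ramifications and under the substitutions $u_i\mapsto u_iu_j$, and $\cT$ commutes with them. A germ is normal if and only if its series is the product of a monomial and a unit.
\item \emph{Monomialisation.} Given finitely many nonzero germs in $\cA_d$, there is a tree of elementary transformations (blow-up charts, ramifications, translations, linear maps and reflections) such that every branch is finite and makes all these germs normal.
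\item \emph{Parametrisation.} The structure $\R_{\cA}$ is o-minimal. Every bounded definable set is the image of a bounded $\cA$-semianalytic set $Y$ under a projection with finite fibres on $Y$. For every point $b$, there is a family of definable injections $\rho_j:Q_j\to Y$, where $Q_j$ is a product of $d_j$ intervals of the form $(0,r)$ and the components of $\rho_j$ have their germs in $\cA_{d_j}$, with the following property. For every choice of neighbourhoods $U_j$ of the origin, finitely many of the sets $\rho_j(Q_j\cap U_j)$ cover a neighbourhood of $b$ in $Y$.
\end{enumerate}
We denote by $\K$ the field generated by the exponents which occur in the image of $\cT$. Ramifications may have any positive exponent in $\K$, unless only natural exponents occur, in which case they have natural exponents.
\end{void}

\begin{lem}\label{lem:unif}
In an elementary extension of $\R_{\cA}$, let $a$ be a tuple of finite elements which lies in a set of dimension $k$ defined over $\R$. Then $a=\psi(\mu)$, where $\mu$ is a tuple of $d\leq k$ positive infinitesimals and each component of $\psi$ is zero or a normal germ in $\cA_d$.
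\end{lem}

\begin{proof}
By Fact 4 we may suppose that $a$ lies in a bounded $\cA$-semianalytic set $Y$ of dimension at most $k$. Let $b$ be the standard part of $a$ and take the corresponding maps $\rho_j$; note that $d_j\leq k$. Then $a=\rho_j(\mu)$ for some $j$ and some infinitesimal $\mu$. Indeed, otherwise we could choose each $U_j$ so that it misses the preimage of $a$, against the covering property.

Now apply Fact 3 to the nonzero components of $\rho_j$. At each node of the tree, a tuple of infinitesimals is the image of a tuple of infinitesimals under one of the transformations attached to the node. For a blow-up, we take the chart given by the standard part of the quotient of the two coordinates involved. At the end of the branch thus obtained, we discard the zero coordinates and reflect the negative ones.
\end{proof}

The case $k=1$ shows that $\R_{\cA}$ is polynomially bounded, with field of exponents $\K$.

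Let $v$ be the valuation of the extension whose ring consists of the finite elements. Its value group is a $\K$-vector space. We call a family of positive infinitesimals \emph{independent} if their values are linearly independent over $\K$. We write $\langle m\rangle$ for the definable closure of $\R\cup m$ in the sense of $\R_{\cA}$. By Lemma \ref{lem:unif}, an independent $k$-tuple $m$ lies in no set of dimension less than $k$ defined over $\R$, and the value group of $\langle m\rangle$ is spanned by $v(m_1),\ldots,v(m_k)$.

\begin{lem}\label{lem:cone}
Let $\mu$ be an independent $k$-tuple and let $W\in\cA_k$ be nonzero. Then $v(W(\mu))=v(\mu^\beta)$ for some $\beta\in\K^k$ with nonnegative entries.
\end{lem}

\begin{proof}
The argument is that of \cite[Section 4]{DS98}. Among the minimal elements of the support of $\cT(W)$, let $\beta$ be the one for which $v(\mu^\beta)$ is least. Let $\beta'$ be another one and put $\eta=\beta'-\beta$. If $\eta_i>0>\eta_j$, then after ramification we may suppose that $\eta_i=-\eta_j$. By independence, one of $\mu_i/\mu_j$ and $\mu_j/\mu_i$ is infinitesimal, and we take it as a new coordinate in place of its numerator. The new tuple is independent, and the transform of $\eta$ has fewer nonzero entries.

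After finitely many steps the entries of $\eta$ have the same sign, and they are nonnegative because $v(\mu^\eta)>0$. These substitutions preserve divisibility of monomials, so we can treat all $\beta'$ in turn. By Fact 2, we end up with $W(\mu)=\mu^\beta U(\mu')$, where $U$ is a unit and $\mu'$ is infinitesimal.
\end{proof}

Let $\cR$ be as in Proposition \ref{prop:linear}. In an elementary extension of $\cR$, take a positive infinitesimal $x$, and an element $y>0$ smaller than every positive element which is $\cR$-definable over $\R\cup\{x\}$. Let $\cH$ be the elementary extension of $\cR$ generated by $x$ and $y$. Every definable function $\varphi$ is $\cC^1$ near the point $(x,y)$, and vanishes near this point if it vanishes at it. Hence $\varphi(x,y)\mapsto(\partial_y\varphi)(x,y)$ is a well defined derivation $\partial$ of $\cH$, which obeys the chain rule.

We call a finite independent tuple $m$ in $\cH$ \emph{closed} if $\partial m_i\in\langle m\rangle$ for all $i$. By the chain rule, $\langle m\rangle$ is then stable under $\partial$.

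\begin{lem}\label{lem:closed}
Every finite subset of $\cH$ is contained in $\langle m\rangle$, for some closed tuple $m$.
\end{lem}

\begin{proof}
If $\cR=\R_{\cA}$, take $m=(x,y)$. If $\cR=\R_{\cA,\exp}$, we adjoin exponentials one at a time, as in \cite{DMM}. Put $x_0=x$ and $x_{j+1}=-1/\log x_j$, and define $y_j$ likewise. In the sequence
\[
v(y_0),\ v(y_1),\ \ldots,\ v(x_0),\ v(x_1),\ \ldots
\]
each term is positive and exceeds all integer multiples of the later ones. So the $x_j$ and $y_j$ are independent. Moreover, $\partial x_j=0$, $\partial y_0=1$ and $\partial y_{j+1}=y_{j+1}^2\,\partial y_j/y_j$. By Zorn's Lemma, there is an independent set $M$ containing these elements which is maximal with the following two properties: $\log M\subseteq L:=\langle M\rangle$, and every finite subset of $M$ is contained in a closed tuple from $M$.

A positive element of $L$ is the product of a monomial in elements of $M$ and an element of value zero. Since $\R_{\cA}$ defines $\log$ on compact subintervals of $(0,\infty)$, the field $L$ is closed under $\log$.

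Let $a\in L$. If $v(\exp a)$ were not in the value group of $L$, then we could add $\exp(-|a|)$ to $M$, because $\partial\exp a=\exp a\cdot\partial a$. So $v(\exp a)=v(b)$ for some positive $b\in L$. Then $a-\log b$ is finite and $\exp a=b\exp(a-\log b)\in L$.

By \cite[Theorem B]{DS00}, if a polynomially bounded o-minimal structure defines $\exp\restriction[0,1]$, then the functions definable in its expansion by $\exp$ are piecewise compositions of its own definable functions, $\exp$ and $\log$. Hence $L=\cH$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
We view $\Phi$ as the element $\Phi(x,y)$ of $\cH$. Choose a closed tuple $m=(m_1,\ldots,m_k)$ with $x,\Phi\in\langle m\rangle$. Apply Lemma \ref{lem:unif} to the tuple formed by the $m_i$, the $\partial m_i/m_i$ and $\Phi$, where the infinite elements are replaced by their inverses. Since $m$ is independent, the resulting tuple $\mu$ is independent of length $k$, and
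\[
m_i=\mu^{\beta_i}U_i(\mu),
\]
where the $U_i$ are units and the matrix $(\beta_{ij})$ is invertible. Let $B=\{W(\mu):W\in\cA_k\}$. There is an exponent $\gamma$ such that $\Phi$ and all the $\partial m_i/m_i$ belong to $\mu^{-\gamma}B$. The chain rule gives
\[
\frac{\partial m_i}{m_i}=\sum_{j=1}^k\left(\beta_{ij}+\frac{\partial_jU_i}{U_i}(\mu)\right)\frac{\partial\mu_j}{\mu_j}.
\]
We have $\partial_jU_i(0)=0$, since otherwise $U_i$ would be unbounded. So the matrix of this system is invertible over $B$, and $\partial\mu_j/\mu_j\in\mu^{-\gamma}B$. It follows that $\partial(\mu^{-\delta}B)\subseteq\mu^{-\delta-\gamma}B$ for every $\delta\in\K^k$, whence
\[
\partial^l\Phi\in\mu^{-(l+1)\gamma}B\qquad(l\in\N).
\]

Write $v(x)=v(\mu^\eta)$, with $\eta\in\K^k$. As $v(x)>0$, there is $i$ with $\eta_i>0$. Let $l$ and $e$ be as in the statement. By continuity and by the choice of $y$, the element $\partial^l\Phi$ has the same value as $\partial_y^l\Phi(x,0)$, namely $-e\,v(x)$. By Lemma \ref{lem:cone} and the independence of $\mu$, the entries of $(l+1)\gamma-e\eta$ are nonnegative. Therefore $e\leq(l+1)\gamma_i/\eta_i$.
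\end{proof}

\section{Strategy of proof of the Main Theorem}

All our structures are provided by the next result, which is proved in Section \ref{sec:proof}.

\begin{thm}\label{thm:key}
Let $\cR$ be an o-minimal expansion of the real field in a countable language and let $f:I^n\to\R$. Suppose that for every $k\in\N$ there are an o-minimal expansion $\cR_k$ of $\cR$ and an $\cR_k$-definable function $f_k:I^n\to\R$ such that $f-f_k$ is of class $\cC^k$. Then, for almost every entire function $g$, the function $F=f+g$ on $I^n$ has the following properties.
\begin{enumerate}
\item The structure $(\cR,F)$ is o-minimal.
\item If every $\cR_k$ is polynomially bounded, with exponents in a field $\K\subseteq\R$, then the same holds for $(\cR,F)$.
\item Suppose that $\cR$ has analytic cell decomposition and that $\cR_k=\cR$ for all $k$. Suppose also that, for every $k$, the cube $I^n$ is a finite union of definable analytic cells, on each of which all derivatives of $f-f_k$ of order at most $k$ are analytic. Then $(\cR,F)$ has analytic cell decomposition.
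\end{enumerate}
\end{thm}

When $\cR$ is the real field, part 1 is the implication $1\Rightarrow3$ of Theorem A. The implications $3\Rightarrow2\Rightarrow1$ are obvious. We now deduce the other results of the introduction.

\begin{notation}\label{not:eps}
Given functions $\varphi_j\in\cC^j(\R^2)$, we write $\sum_j\varepsilon_j\varphi_j$ for a series whose coefficients are chosen so that
\[
0<\varepsilon_j\leq e^{-j^3}\qquad\text{and}\qquad\varepsilon_j\|\varphi_j\|_{\cC^j([-j,j]^2)}\leq2^{-j}.
\]
Thus $\sum_{j\geq k}\varepsilon_j\varphi_j$ is of class $\cC^k$ and can be differentiated $k$ times term by term.
\end{notation}

\begin{proof}[Proof of the Main Theorem]
Let $s=x^2+y^2$ and, for $j\geq2$, let
\[
\varphi_j(x,y)=\left(j^{-j}y^2+s^j\right)^{j+\frac12}.
\]
This function is semialgebraic, of class $\cC^j$, and analytic outside the origin. Put $f=\sum_{j\geq2}\varepsilon_j\varphi_j$.

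We first check that $f$ is analytic at every $a\in\R^2\setminus\{0\}$. Take a complex ball around $a$ on which $\operatorname{Re}s$ is bounded below by a positive constant. For large $j$ we have $|j^{-j}y^2s^{-j}|\leq1/2$ on this ball. So $\varphi_j$ extends to it as the holomorphic function
\[
s^{j(j+\frac12)}\left(1+j^{-j}y^2s^{-j}\right)^{j+\frac12},
\]
whose modulus is at most $e^{O(j^2)}$. Hence a tail of the series converges uniformly on the ball.

All three parts of Theorem \ref{thm:key} now apply, with $\cR_k=\cR$ the real field and $f_k=\sum_{j<k}\varepsilon_j\varphi_j$. We obtain an entire function $g$ such that $F=f+g$ satisfies the first statement.

For the second statement, observe that for $x>0$ we have $\varphi_j(x,x^jw)=x^{j(2j+1)}G_j(x,w)$, where
\[
G_j(x,w)=\left(j^{-j}w^2+(1+x^{2j-2}w^2)^j\right)^{j+\frac12}.
\]
The function $G_j$ is analytic at the origin. Since $j+\frac12$ is not an integer, all the even Taylor coefficients of $G_j(0,w)=(1+j^{-j}w^2)^{j+\frac12}$ are nonzero. Hence, for every $l\geq2$, there are constants $c_{j,l}\neq0$ such that
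\[
\partial_y^{4l}\varphi_j(x,0)\sim c_{j,l}\,x^{j(2j+1)-4lj}\quad\text{as }x\to0^+.
\]
The exponent equals $2(j-l)^2+(j-l)+l-2l^2$, so it is least for $j=l$, and only for this value. The terms with $j\geq4l$, together with $g$, form a function of class $\cC^{4l}$, whose contribution is bounded. Therefore
\[
\partial_y^{4l}F(x,0)\sim\varepsilon_lc_{l,l}\,x^{-(2l^2-l)}.
\]
As $2l^2-l$ is not $O(l)$, we conclude by Proposition \ref{prop:linear}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $E(x)$ be either $0$ or $\exp(-1/x^2)$, with $E(0)=0$. For $j\geq1$, let $a_j=1/(j+1)$ and $c_j=(a_j,E(a_j))$. Writing $z=(x,y)$, put
\[
\varphi_j(z)=x^j\bigl(y-E(x)\bigr)^j\,|z-c_j|,\qquad f=\sum_{j\geq1}\varepsilon_j\varphi_j.
\]
If $\psi$ is $\cC^\infty$ and $\psi(z)=O(|z-c|^k)$, then $\psi(z)|z-c|$ is of class $\cC^k$, because its derivatives of order at most $k$ tend to zero at $c$. So $\varphi_j$ is of class $\cC^j$. Its restriction to the line $x=a_j$ shows that it is not $\cC^{j+1}$ near $c_j$.

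The functions $|z-c_j|$ extend holomorphically, with a common bound, to a fixed neighbourhood of any point outside $P=\{c_j:j\geq1\}\cup\{0\}$. Hence $f$ is analytic outside $P\cup\{x=0\}$, and outside $P$ if $E=0$. In the same way, $f-\varepsilon_j\varphi_j$ is analytic near $c_j$. So, for every entire $g$, the function $f+g$ is $\cC^j$ but not $\cC^{j+1}$ near $c_j$.

Let $\cR$ be the real field if $E=0$, and the real exponential field otherwise. In both cases $\cR$ has analytic cell decomposition (see \cite{DMexp}) and defines $f_k=\sum_{j\leq k}\varepsilon_j\varphi_j$. The derivatives of $f-f_k$ of order at most $k$ vanish on the set $\{x(y-E(x))=0\}$ and are analytic outside it. By Theorem \ref{thm:key}, for almost every $g$ the structure $(\cR,f+g)$ is o-minimal and has analytic cell decomposition.

If we replace the factor $x^j(y-E(x))^j$ by its Taylor polynomial of degree $k$ at $c_j$, then $\varphi_j$ changes by a function of class $\cC^k$. So, in both cases, $f$ is for every $k$ the sum of a semialgebraic function and a function of class $\cC^k$. By Theorem \ref{thm:key} again, $\R_{f+g}$ is polynomially bounded for almost every $g$. We fix $g$ satisfying both conclusions.

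For $E=0$, the function $F_1=f+g$ proves the first statement. In the other case, let $F_2=f+g$. If $\R_{F_2}$ had $\cC^\infty$ cell decomposition, then the points $c_j$ would lie in finitely many cells of dimension at most one. Some definable function of one variable would then agree with $\exp(-1/x^2)$ at infinitely many $a_j$, which contradicts polynomial boundedness.
\end{proof}

\section{Proof of Theorem \ref{thm:key}}\label{sec:proof}

We first work with a single o-minimal structure and a single function of class $\cC^k$. The number $n$ of variables of this function is fixed throughout.

\begin{void}\label{void:hermite}
Let $N,r\geq1$ and let $V=V_{N,r}$ be the space of polynomials in $n$ variables of degree less than $rN$ in each variable, with the coefficients as coordinates. For $x\in\R^N$, let $t_0,\ldots,t_{rN-1}$ be the list in which each $x_i$ is repeated $r$ times. For $h\in\cC^{nrN}(\R^n)$, let $H_x^rh\in V$ be the tensor product Hermite interpolant of $h$ at these nodes. It is characterised by the equations
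\[
\partial^\alpha(h-H_x^rh)(a)=0,
\]
for all $a\in\{x_1,\ldots,x_N\}^n$ and all $\alpha$ such that each $\alpha_l$ is less than the multiplicity of $a_l$ in the list. The formulas of Newton and of Hermite-Genocchi (see \cite{dB}), applied in each variable, give
\[
H_x^rh(z)=\sum_{\nu\in\{0,\ldots,rN-1\}^n}h[\nu]\prod_{l=1}^n\prod_{i<\nu_l}(z_l-t_i),
\qquad
h[\nu]=\int\partial^\nu h\Bigl(\sum_is_{1,i}t_i,\ldots,\sum_is_{n,i}t_i\Bigr)\,ds,
\]
where $(s_{l,0},\ldots,s_{l,\nu_l})$ ranges over the standard simplex. We use the following consequences.
\begin{enumerate}
\item The operator $H_x^r$ is linear, is symmetric in the $x_i$ and is the identity on $V$. For a polynomial $Q$ of bounded degree, $H_x^rQ$ is a polynomial function of $(x,Q)$ with rational coefficients.
\item If $h$ is of class $\cC^{nrN+p}$, then $x\mapsto H_x^rh$ is of class $\cC^p$.
\item If $x'$ is a subtuple of $x$ and $r'\leq r$, then $H_{x'}^{r'}h=H_{x'}^{r'}(H_x^rh)$.
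\item Let $h$ be of class $\cC^{n(r+1)N}$ and let $Q=H_b^{r+1}h$. Then $x\mapsto H_x^rh$ and $x\mapsto H_x^rQ$ have the same differential at $b$.
\end{enumerate}
For the last property, note that the derivative of the divided difference $h[\nu]$ with respect to $x_i$ is a sum of divided differences with one more copy of the node $x_i$. At $x=b$, these agree for $h$ and for $Q$.
\end{void}

Until further notice, $\cR$ is an o-minimal expansion of the real field in a countable language, and $h\in\cC^k(\R^n)$.

\begin{defn}
Let $nrN\leq k$ and write $J(x)=(x,H_x^rh)$. A \emph{basic set} is a set of the form
\[
X(A)=\{x\in I^N:\ J(x)\in A\},
\]
where $A\subseteq I^N\times V_{N,r}$ is $0$-definable in $\cR$. It has \emph{complexity at most} $c$ if $N,r\leq c$. A \emph{sub-basic set} of complexity at most $c$ is the image of such a set under a coordinate projection.
\end{defn}

Property 3 in \ref{void:hermite} allows us to increase $r$ and to add variables. Hence the basic subsets of $I^N$ of complexity at most $c$ form a Boolean algebra. A finite union of sub-basic sets of complexity at most $c$ has complexity at most $c$, \emph{whatever the number of terms}. The product and the intersection of two of them have complexity at most $2c$.

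We say that a quantity is \emph{controlled} if it has an upper bound which depends only on $n$ and on the complexity of the data. In particular, the bound does not depend on $\cR$, $h$, $k$ or $A$. The preceding remarks and the statements \ref{lem:basic}--\ref{prop:complement} below are asserted for all $k$ larger than a controlled number. Dimension means Hausdorff dimension, with $\dim\emptyset=-1$.

\begin{defn}
For all $N,r$ with $nrN+N+3\leq k$ and every $0$-definable $A\subseteq I^N\times V$, fix a finite Whitney stratification of $I^N\times V$, of class $\cC^{N+3}$, such that $A$ and the frontier of each stratum are unions of strata \cite[4.8]{DM96}. We take the strata $0$-definable, as we may because the $0$-definable points form an elementary substructure of $\cR$. Let
\[
\theta:\R^N\times V\to V,\qquad\theta(x,Q)=Q-H_x^rh.
\]
We say that $h$ is \emph{generic} if $0$ is a regular value of $\theta\restriction S$, for every stratum $S$ of each of these stratifications.
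\end{defn}

\begin{lem}\label{lem:sard}
If $h_0\in\cC^k(\R^n)$, then $h_0+g$ is generic for almost every entire function $g$.
\end{lem}

\begin{proof}
There are countably many strata, so it suffices to treat one of them, $S$. The set of coefficient sequences for which the condition fails is the projection of a $\sigma$-compact set, so it is measurable. Write $g=P+g'$, where $P$ collects the monomials of $g$ which lie in $V$. Then $P$ is independent of $g'$ and has a density on $V$. The condition says that $P$ is a regular value of the map $(x,Q)\mapsto Q-H_x^r(h_0+g')$ on $S$. This map is of class $\cC^{N+3}$ and $\dim S-\dim V\leq N$, so we conclude by the theorems of Sard and Fubini.
\end{proof}

From now on $h$ is generic.

\begin{lem}\label{lem:basic}
Let $X=X(A)$ be a basic set.
\begin{enumerate}
\item We have $\cl X=X(\cl A)$. The set $X$ has finitely many connected components, and each of them is basic, with the same $N$ and $r$.
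\item For each stratum $S$, the set $X(S)$ is empty or a $\cC^1$ submanifold of $\R^N$ of dimension $\dim S-\dim V$. Its tangent space at $x$ is a $0$-definable function of $(x,H_x^{r+1}h)$.
\item If $X\neq\emptyset$, then $\dim\fr X<\dim X$.
\end{enumerate}
\end{lem}

\begin{proof}
The restriction of $\theta$ to $I^N\times V$ is proper, and its fibre over $0$ is $J(I^N)$. By Whitney's condition (a), the critical points of $\theta$ on the strata form a closed set. So there is an open ball $U$ around $0$ over which $\theta$ is a submersion on every stratum. Let $T=\theta^{-1}(U)\cap(I^N\times V)$. Thom's First Isotopy Lemma \cite{Ma} provides a homeomorphism $\tau:I^N\times U\to T$ such that $\tau(x,0)=J(x)$ and
\[
\tau(X(S)\times U)=S\cap T\quad\text{for every stratum }S.
\]
Since $T$ is open in $I^N\times V$, this gives $\cl X(S)=X(\cl S)$ and $\cl X=X(\cl A)$.

By compactness, there is a set $W$ with $J(I^N)\subseteq W\subseteq T$ which is the trace on $I^N\times V$ of a finite union of boxes with rational vertices. The first component of $\tau^{-1}$ restricts to a continuous map $\rho:A\cap W\to X$, and $\rho\circ J$ is the identity of $X$. The set $A\cap W$ has finitely many components, all $0$-definable. Hence $X$ has finitely many components. Each of them is $X(A')$, where $A'$ is the union of the components of $A\cap W$ which $\rho$ maps into it.

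The kernel of $d\theta$ at $J(x)$ is the image of $dJ(x)$, so genericity says that $J$ is transverse to $S$. Thus $X(S)=J^{-1}(S)$ is a manifold of the stated dimension, with tangent space $dJ(x)^{-1}(T_{J(x)}S)$. Properties 1, 3 and 4 in \ref{void:hermite} give the rest of the second statement.

Finally, $\fr X$ is contained in the union of the sets $X(S')$, where $S'\subseteq\fr S$ for some stratum $S\subseteq A$ with $X(S)\neq\emptyset$. For such strata $\dim S'<\dim S$, and the third statement follows from the second.
\end{proof}

\begin{lem}\label{lem:regular}
Every basic set is a finite disjoint union of basic $\cC^1$ manifolds of controlled complexity, on each of which every coordinate projection has constant rank.
\end{lem}

\begin{proof}
We argue by induction on the dimension, and we may suppose that the set is a manifold $M=X(S)$. Partition $M$ according to the ranks of all the coordinate projections. By Lemma \ref{lem:basic}, the parts are basic, with $r+1$ in place of $r$, and so are their interiors in $M$. Ranks are lower semicontinuous, so the union of these interiors is dense in $M$. The rest of $M$ lies in the frontier of this union, hence has smaller dimension. The induction has at most $N+1$ steps, so the complexity is controlled.
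\end{proof}

For a set $\lambda$ of indices, we denote by $\pi_\lambda$ the projection onto the corresponding coordinates. We write $\pi$ for the projection onto the first $m$ coordinates.

\begin{lem}\label{lem:cutting}
Every sub-basic set $E\subseteq I^m$ is a finite union of sets $\pi(M)$, where $M$ is a basic $\cC^1$ manifold of controlled complexity and $\pi_\lambda:M\to\R^\lambda$ is a local diffeomorphism for some $\lambda\subseteq\{1,\ldots,m\}$.
\end{lem}

\begin{proof}
We may suppose that $E=\pi(X(S))$ for a stratum $S$. Consider the basic set
\[
Y=\bigl\{(x,t)\in X(S)\times I:\ t=\min\{1,\operatorname{dist}(J(x),\fr S)\}\bigr\},
\]
where the distance to the empty set is infinite. As $S$ is locally closed, $t$ is positive on $Y$, and $Y\cap\{t\geq\varepsilon\}$ is compact for every $\varepsilon>0$. Partition $Y$ as in Lemma \ref{lem:regular}.

Let $a\in E$. By compactness, the fibre of $Y$ over $a$ has a point $p$ at which $(t,x_{m+1},\ldots,x_N)$ is largest for the lexicographic order. Let $M$ be the piece which contains $p$. Since $\pi\restriction M$ has constant rank, its fibre $M_a$ is a manifold. The function $t$ has a maximum on $M_a$ at $p$, so $(\pi,t)$ and $\pi$ have the same rank at $p$, and hence everywhere on $M$. Therefore $t$ is locally constant on $M_a$. Then $x_{m+1}$ has a local maximum on $M_a$ at $p$, and is locally constant for the same reason. Continuing in this way, we find that $M_a$ is discrete, so $\pi\restriction M$ is an immersion.

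Choose $\lambda\subseteq\{1,\ldots,m\}$ such that $\pi_\lambda$ is an isomorphism on $T_pM$. As its rank is constant, $\pi_\lambda$ is a local diffeomorphism on $M$. The projections of the pieces selected in this way cover $E$.
\end{proof}

The usual proof of the theorem of the complement lists all the points of a finite fibre. This introduces a number of variables which is not controlled. We avoid it by using only pairs of consecutive points.

\begin{prop}\label{prop:complement}
If $E\subseteq I^m$ is sub-basic, then $I^m\setminus E$ is sub-basic, of controlled complexity.
\end{prop}

\begin{proof}
By Lemma \ref{lem:cutting}, $\dim E$ is an integer. We argue by induction on it, for all $m$ at once, the case $E=\emptyset$ being trivial.

Group the manifolds given by Lemma \ref{lem:cutting} according to $\lambda$. There are at most $2^m$ groups, so it suffices to treat each group and to intersect the results. Thus we may suppose that $E=\bigcup_i\pi(M_i)$ and that the same $\lambda=\{1,\ldots,d\}$ works for all $M_i$. Note that $d\leq\dim E$. We write $(u,w)\in I^d\times I^{m-d}$ for the points of $I^m$, and $\pi(x)=(u(x),w(x))$.

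Let $Y$ range over the sets $M_i$ and the sets
\[
\{(x,x')\in M_i\times M_j:\ u(x)=u(x'),\ w_l(x)<w_l(x')\}\qquad(1\leq l\leq m-d).
\]
Each $Y$ is a basic manifold of controlled complexity, on which $u$ is a local diffeomorphism. Its frontier is compact and, by Lemma \ref{lem:basic}, basic of dimension less than $d$. Hence $D=\bigcup_Yu(\fr Y)$ is compact, sub-basic of controlled complexity, and of dimension less than $d$. By induction, $G=I^d\setminus D$ is sub-basic of controlled complexity.

The set $E'=E\cap(D\times I^{m-d})$ also has dimension less than $d$, because $u$ is a local diffeomorphism on each $M_i$. By induction again,
\[
(D\times I^{m-d})\setminus E=(D\times I^{m-d})\cap(I^m\setminus E')
\]
is sub-basic of controlled complexity.

It remains to treat $(G\times I^{m-d})\setminus E$. Over $\R^d\setminus D$, each map $u:Y\to\R^d$ is a proper local homeomorphism. So, locally over $G$, the $M_i$ consist of finitely many continuous sections, and for any two of these sections the signs of the differences $w_l(x)-w_l(x')$ are constant. Order each finite fibre $E_u$ lexicographically. The following sets are then open and closed:
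\begin{itemize}
\item in $G$, the set of all $u$ with $E_u=\emptyset$;
\item in $M_i\cap u^{-1}(G)$, the set of all $x$ such that $w(x)$ is the least element of $E_{u(x)}$, and likewise for the greatest element;
\item in $\{(x,x')\in M_i\times M_j:u(x)=u(x')\in G\}$, the set of all pairs such that $w(x')$ is the successor of $w(x)$ in $E_{u(x)}$.
\end{itemize}
An open and closed subset of a sub-basic set is sub-basic of the same complexity, being the projection of a union of components of a basic set. Finally, a point $(u,w)$ with $u\in G$ lies outside $E$ if and only if $E_u$ is empty, or $w$ is below its least element, above its greatest element, or strictly between two consecutive elements. This exhibits $(G\times I^{m-d})\setminus E$ as a finite union of sub-basic sets of controlled complexity.

The depth of the induction is at most $m+1$, and only unions have been taken over an uncontrolled number of sets. So the final complexity, and with it the required value of $k$, is controlled.
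\end{proof}

We now return to the notation of Theorem \ref{thm:key}.

\begin{proof}[Proof of Theorem \ref{thm:key}]
We may replace $\cR_k$ by its reduct $(\cR,f_k)$, whose language is countable. Extend each $f-f_k$ to a $\cC^k$ function on $\R^n$. By Lemma \ref{lem:sard}, for almost every $g$ and all $k$, the function $h_k=(f-f_k)+g$ is generic with respect to $\cR_k$. Fix such a $g$, and extend $F$ by zero outside $I^n$. Let $\sigma(t)=t/\sqrt{1+t^2}$, acting componentwise on tuples.

\medskip

\noindent\emph{Claim. If $Z$ is $0$-definable in $(\cR,F)$, then for all large $k$ the set $\sigma(Z)$ is sub-basic with respect to $\cR_k$ and $h_k$, with a complexity bounded independently of $k$.}

\medskip

Indeed, $Z$ is defined by a prenex formula in variables $x_1,\ldots,x_c$, whose matrix is an $\cR$-formula in the $x_i$ and the values $F(x_{i_1},\ldots,x_{i_n})$. Put $u_i=\sigma(x_i)$ and let $x_i'$ be the point of $I$ nearest to $x_i$. At every point $a\in\{x_1',\ldots,x_c'\}^n$ we have
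\[
F(a)=f_k(a)+\bigl(H^1_{(u,x')}h_k\bigr)(a).
\]
So the tuples $(u,x')$ which arise from solutions of the matrix form a basic set of complexity at most $2c$, for every large $k$. The set $\sigma(Z)$ is obtained from it by projections and at most $2c$ complements relative to cubes $(-1,1)^j$. The Claim follows from Proposition \ref{prop:complement}, because the bounds there do not depend on $\cR_k$ or $h_k$.

\medskip

\noindent\emph{Part 1.} By the Claim and Lemma \ref{lem:basic}, every $0$-definable subset of $\R$ is a finite union of points and intervals. If it is nonempty, it therefore contains a $0$-definable point. Choosing one coordinate at a time, we see that every nonempty $0$-definable set contains a $0$-definable point.

Let $Z\subseteq\R^{p+1}$ be $0$-definable. The boundary of a fibre $Z_a\subseteq\R$ is infinite if and only if it is unbounded or has an accumulation point. So the set of all $a\in\R^p$ for which this happens is $0$-definable. It has no $0$-definable point, hence it is empty. Thus $(\cR,F)$ is o-minimal.

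\medskip

\noindent\emph{Part 2.} Let $\varphi:(0,1)\to(0,1)$ be $0$-definable in $(\cR,F)$. For some large $k$, its graph is the projection onto $(x_1,x_2)$ of a basic set $X(A)$. This follows from the Claim, since the graph of $\sigma\restriction I$ is basic. We may suppose that $x_1$ and $x_2$ are positive on $A$. Take $p\in\cl X(A)$ with $p_1=0$. Then $J(p)\in\cl A$, so there is an $\cR_k$-definable curve in $A$ which tends to $J(p)$. Its first two coordinates trace the graph of a positive germ $\psi$ at $0^+$, and $\psi(t)\sim ct^\lambda$ for some $c>0$ and $\lambda\in\K$.

Let $q\in\Q$ and suppose that $\varphi(t)\leq t^q$ for all small $t$. Put $A'=A\cap\{x_2>x_1^q\}$. Then $p\notin\cl X(A')=X(\cl A')$, that is, $J(p)\notin\cl A'$. Hence $\psi(t)\leq t^q$ for all small $t$. The same argument applies to the reverse inequality, and by o-minimality $\varphi$ eventually satisfies one of the two. Therefore $\varphi(t)=t^{\lambda+o(1)}$.

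It follows that neither $\exp$ nor a power function with exponent outside $\K$ is $0$-definable. An o-minimal expansion of the real field which is not polynomially bounded defines $\exp$ \cite{MiExp}, and then does so without parameters, by means of its differential equation. So $(\cR,F)$ is polynomially bounded. A definable family in such a structure contains only finitely many power functions \cite{MiPow}, so every definable power function is $0$-definable. Hence all exponents lie in $\K$.

\medskip

\noindent\emph{Part 3.} After adding countably many constants to $\cR$ at the outset, we may suppose that the $f_k$ and the cells in the hypothesis are $0$-definable, and that $0$-definable sets have $0$-definable analytic cell decompositions.

Given $k,N,r$ with $nrN\leq k$, partition $I^N$ into $0$-definable analytic cells. We do this so that, on each cell, the equalities among the $x_i$ do not change and each point $(x_{i_1},\ldots,x_{i_n})$ stays in one of the cells in the hypothesis. On such a cell, $H_x^rh_k$ is the solution of an invertible linear system with analytic entries, so it is analytic in $x$. It is also $0$-definable in $(\cR,F)$, because $h_k=F-f_k$ on $I^n$.

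Next, decompose each $0$-definable $A\subseteq I^N\times V$ into $0$-definable analytic cells $S$, each lying over one cell of this partition. These choices do not depend on $g$. By the proof of Lemma \ref{lem:sard}, for almost every $g$ the point $0$ is a regular value of all the analytic maps $\theta\restriction S$. Then the sets $S\cap\theta^{-1}(0)$ are analytic manifolds, $0$-definable in $(\cR,F)$.

Let $\varphi:\R^m\to\R$ be $0$-definable in $(\cR,F)$. By the Claim, its graph is a finite union of images of such manifolds under $0$-definable analytic maps. Compose these maps with the projection to $\R^m$. The critical values of the compositions form a $0$-definable null set, whose closure is nowhere dense by o-minimality. Near a point outside this closure, one of the compositions has an analytic section, so $\varphi$ is analytic there.

Analytic cell decomposition for $0$-definable sets and functions now follows by the usual induction on $m$. The open cells are dealt with by the previous paragraph, and any other analytic cell is mapped by a coordinate projection, through an analytic diffeomorphism, onto an open cell in fewer variables. Finally, every definable set is a fibre of a $0$-definable set, and the nonempty fibres of an analytic cell over its first coordinates are analytic cells.
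\end{proof}

\begin{rem}
The countability of the language cannot be dropped from Theorem \ref{thm:key}. If $f:I\to\R$ is $\cC^\infty$ with infinitely many isolated zeros, then $(\R_{\mathrm{an}},f+g)$ defines $f$ for every entire $g$, so it is not o-minimal. Accordingly, we do not claim that the structure in the Main Theorem can be chosen to expand $\R_{\mathrm{an}}$; we leave this question open.
\end{rem}

\end{document}
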